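\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\slcs}{\texttt{SLCS}}
\newcommand{\slcsE}{\texttt{SLCS}$_\eta$}
\newcommand{\slcsG}{\texttt{SLCS}$_\gamma$}
\newcommand{\PL}{\mathtt{PL}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\map}{\mathbb{F}}
\newcommand{\enc}{\mathbb{S}_C}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\dn}{\mathrel{\downarrow}}
\newcommand{\adj}{\mathrel{\updownarrow}}
\newcommand{\tr}[1]{\xrightarrow{\,#1\,}}
\newcommand{\taus}{\tr{\tau^*}}
\newcommand{\beq}{\mathrel{\underline{\leftrightarrow}_b}}
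\newcommand{\eeq}{\equiv_\eta}
\newcommand{\cact}{\mathbf{c}}
\newcommand{\dact}{\mathbf{d}}

\begin{document}

\title[Weak Simplicial Bisimilarity and Minimisation via Path Lifting]
{Weak Simplicial Bisimilarity and Minimisation\\ via Path Lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spatial logic \slcsE{} expresses conditional reachability in polyhedral models and in their cell poset models. Bezhanishvili et al.\ proved that its logical equivalence coincides with weak simplicial bisimilarity, with weak $\pm$-bisimilarity, and with branching bisimilarity on a labelled transition system (LTS) that encodes the poset, and that the resulting minimal model preserves and reflects all formulas. We give a short, self-contained proof of these results. It rests on one observation: a relation from a reflexive Kripke model to a discrete or continuous model lifts all paths as soon as it lifts single steps. We apply this to the cells of a polyhedron, to weak $\pm$-bisimulations, to branching bisimulations and to the classes of the minimal model. No auxiliary logic, intermediate LTS or nested induction is needed. The discrete results are obtained for all finite reflexive Kripke models.
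\end{abstract}

\maketitle

\section{Introduction and Related Work}\label{sec:intro}

Spatial model checking determines which points of a space satisfy a formula of a spatial logic, such as the Spatial Logic for Closure Spaces (\slcs)~\cite{Ci+16}. In~\cite{Be+22} the technique was carried over to \emph{polyhedral models}, with a logic now called \slcsG. A polyhedral model $\cP$ is represented by the finite poset $\map(\cP)$ of its cells, and formulas are evaluated on that poset. Since meshes have many cells, it pays to minimise the poset first.

To this end Bezhanishvili et al.~\cite{Be+24,Be+26} introduced a weaker logic, \slcsE. Its formula $\eta(\Phi_1,\Phi_2)$ asks for a path that ends in $\Phi_2$ and lies in $\Phi_1$ at all earlier moments, the first one included. They defined \emph{weak simplicial bisimilarity} $\approx_\triangle$ on polyhedral models and \emph{weak $\pm$-bisimilarity} $\approx_\pm$ on poset models. They also encoded a poset model $\cF$ as an LTS $\enc(\cF)$, so that tools for branching bisimilarity $\beq$ can compute the minimal model $\cF_{\min}$. Writing $\eeq$ for logical equivalence and $\map(x)$ for the cell of a point $x$, their main result is the following. All notions are defined in the body of the paper.

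\begin{thm}\label{thm:main}
Let $\cP$ be a polyhedral model, $\cF$ a finite poset model and $\Phi$ a formula of \slcsE.
\begin{enumerate}
\item For each point $x$, we have $\cP,x\models\Phi$ iff $\map(\cP),\map(x)\models\Phi$.
\item On $\cP$, the relations $\eeq$ and $\approx_\triangle$ coincide. On $\cF$, so do $\eeq$ and $\approx_\pm$.
\item The relation $\eeq$ on $\cF$ coincides with $\beq$ on $\enc(\cF)$.
\item For each element $w$, we have $\cF,w\models\Phi$ iff $\cF_{\min},[w]\models\Phi$. The accessibility relation of $\cF_{\min}$ is the converse of the $\dact$-transition relation of $\enc(\cF)/{\beq}$.
\end{enumerate}
\end{thm}

To our knowledge, the only earlier proof of the whole theorem is that of~\cite{Be+26}, which treats each part by a different method. Part~(1) is reduced to the corresponding theorem for \slcsG{} in~\cite{Be+22}. Part~(2) uses conversions between three kinds of discrete path. Part~(3) passes through strong bisimilarity on a second LTS and takes four separate implications. Parts~(3) and~(4) each contain an induction on paths nested in an induction on formulas.

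Here all four parts come from a single property of a relation between two models, namely that it \emph{lifts paths}. We prove three facts about this property, each in a few lines:
\begin{itemize}
\item a relation that respects proposition letters and lifts paths in both directions preserves formulas (Lemma~\ref{lem:truth});
\item logical equivalence lifts paths if it has finitely many classes (Lemma~\ref{lem:equiv});
\item on a reflexive Kripke model it is enough to lift single steps (Lemma~\ref{lem:steps}).
\end{itemize}
The first contains our only induction on formulas. The third reduces most of the remaining work to a check on one edge. An edge of a cell poset is lifted by a straight segment, an edge of an encoded model by one use of the branching bisimulation clause, and an edge of the minimal model by a choice of representatives. From outside we use only elementary facts on simplicial complexes and connected sets. The proof applies to every finite reflexive Kripke model $\cF$, and hence also to minimal models, which need not be posets.

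Several ingredients have precedents. Lemmas~\ref{lem:truth} and~\ref{lem:equiv} follow the classical Hennessy--Milner argument~\cite{HM85}, in a form familiar from neighbourhood semantics (see~\cite{HKP09}). For the modality $\gamma$, maps that lift paths occur as the up-down morphisms of~\cite{Be+24a} and the path-morphisms of~\cite{GF26}. The backward induction in Lemma~\ref{lem:steps} is also used in the filtration lemma of~\cite{GF26}, and the case of weak $\pm$-bisimulations is essentially a lemma of~\cite{Be+26}. The geometric arguments for Theorem~\ref{thm:cells}, by segments and by connectedness, are adapted from~\cite{Be+24a,Be+26}. The link between until-like operators and branching bisimilarity goes back to~\cite{DV95}, and encodings of closure models as LTSs are studied in~\cite{Ci+23,Ci+26}. The device of cutting a path where it first enters a class, used in Lemma~\ref{lem:complete}, also appears in~\cite{Be+26}. Our contribution is the one-step criterion for relations between arbitrary models, and the direct derivation of the whole theorem from it.

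Section~\ref{sec:back} fixes notation. Section~\ref{sec:logic} recalls the logic and proves the three lemmas and part~(1). Section~\ref{sec:bis} proves part~(2), and Section~\ref{sec:min} proves parts~(3) and~(4). Section~\ref{sec:concl} concludes. Two elementary background lemmas are proved in Appendix~\ref{app}.

\section{Background and Notation}\label{sec:back}

We fix a non-empty set $\PL$ of proposition letters. For a relation $Z\subseteq X\times X'$ we write $Z^-$ for its converse, and we put $Z[x]=\{x'\mid Z(x,x')\}$ and $Z[A]=\bigcup_{x\in A}Z[x]$. Functions are identified with their graphs.

\subsection{Polyhedral Models and Cell Poset Models}

Let $K$ be a finite simplicial complex in $\mathbb{R}^m$, and let $P$ be the union of its simplexes. The \emph{cell} $\widetilde\sigma$ of a non-empty simplex $\sigma\in K$ consists of the points of $\sigma$ whose barycentric coordinates are all positive. The cells partition $P$, and $\map(x)$ denotes the cell containing $x$. Cells are ordered by $\widetilde\sigma\preccurlyeq\widetilde\rho$ iff $\sigma$ is a face of $\rho$.

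\begin{lem}\label{lem:geo}
Let $v$ and $w$ be cells.
\begin{enumerate}
\item If $y$ lies in the closure of $w$, then $\map(y)\preccurlyeq w$.
\item If $v\preccurlyeq w$, $x\in w$ and $y\in v$, then $(1-r)x+ry\in w$ for all $r\in[0,1)$.
\end{enumerate}
\end{lem}

A \emph{polyhedral model} $\cP=(P,\cV)$ assigns a union of cells $\cV(p)$ to each $p\in\PL$. A \emph{Kripke model} $\cF=(W,R,\cV)$ consists of a set $W$, a relation $R$ on $W$ and a valuation $\cV:\PL\to\mathbf{2}^W$. \emph{Throughout the paper, Kripke models are finite and reflexive.} A \emph{poset model} is a Kripke model in which $R$ is a partial order. The \emph{cell poset model} $\map(\cP)$ consists of the cells ordered by $\preccurlyeq$, where a cell satisfies $p$ iff its points do.

By a \emph{model} we mean a polyhedral model or a Kripke model. A relation between models \emph{respects letters} if related points satisfy the same proposition letters.

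\subsection{Paths}

In a Kripke model we write $w\dn v$ if $R(v,w)$, and $w\adj v$ if $w\dn v$ or $v\dn w$. Both relations are reflexive. A \emph{walk} is a sequence $w_0\adj\cdots\adj w_n$ with $n\ge0$. A \emph{$\pm$-path} is a walk $(w_0,\dots,w_\ell)$ with $\ell\geq2$, $w_1\dn w_0$ and $w_{\ell-1}\dn w_\ell$. Its \emph{body} is the set $\{w_0,\dots,w_{\ell-1}\}$.

In a polyhedral model, a \emph{topological path} is a continuous map $\pi:[0,1]\to P$, and its \emph{body} is $\pi([0,1))$.

The word \emph{path} means $\pm$-path or topological path, according to the model. For sets $A$ and $B$ of points of a model, we put
\[
\eta(A,B)=\{x\mid\text{some path from $x$ has its body in $A$ and ends in $B$}\}.
\]
This operation is monotone in both arguments. The model in which it is computed is always the one containing $A$ and $B$.

\begin{lem}\label{lem:paths}
\leavevmode
\begin{enumerate}
\item In every model, $\eta(A,\eta(A,B))\subseteq\eta(A,B)$.
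\item In a Kripke model, $w\in\eta(A,B)$ iff there are a walk $w=w_0\adj\cdots\adj w_n$ inside $A$ and an element $v\in B$ with $w_n\dn v$.
\end{enumerate}
\end{lem}

We use part~(2) freely.

\subsection{Labelled Transition Systems and Branching Bisimilarity}

An LTS consists of a set of states and of transitions $s\tr{\lambda}s'$, with a distinguished silent label $\tau$. We write $\taus$ for the reflexive and transitive closure of $\tr\tau$.

\begin{defi}[Branching bisimilarity~\cite{GW96}]\label{def:bb}
A symmetric relation $Q$ on states is a \emph{branching bisimulation} if $Q(s,t)$ and $s\tr\lambda s'$ imply that
\begin{itemize}
\item[(i)] $\lambda=\tau$ and $Q(s',t)$, or
\item[(ii)] $t\taus\bar t\tr\lambda t'$ for some $\bar t$, $t'$ with $Q(s,\bar t)$ and $Q(s',t')$.
\end{itemize}
The union of all branching bisimulations is denoted by $\beq$.
\end{defi}

\section{Weak \slcs{} and Path Lifting}\label{sec:logic}

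We first recall the logic, for both kinds of model at once.

\begin{defi}[\slcsE~\cite{Be+24,Be+26}]
Formulas are given by
\[
\Phi::=p\mid\neg\Phi\mid\Phi_1\wedge\Phi_2\mid\eta(\Phi_1,\Phi_2).
\]
In a model $\cM$, the set $\sem\Phi$ of points $x$ with $\cM,x\models\Phi$ is defined by $\sem p=\cV(p)$, the usual Boolean clauses, and
\[
\sem{\eta(\Phi_1,\Phi_2)}=\eta(\sem{\Phi_1},\sem{\Phi_2}).
\]
We write $x\eeq y$ if $x$ and $y$ satisfy the same formulas, and $[x]$ for the $\eeq$-class of $x$.
\end{defi}

\begin{defi}[Path lifting]\label{def:lift}
A relation $Z$ from a model $\cM$ to a model $\cM'$ \emph{lifts paths} if
\[
Z[\eta(A,B)]\subseteq\eta(Z[A],Z[B])\qquad\text{for all sets $A$, $B$ of points of $\cM$.}
\]
By monotonicity, this is equivalent to requiring that $Z[x]\subseteq\eta(Z[C],Z[y])$ for every path in $\cM$ from $x$ to $y$ with body $C$.
\end{defi}

The next two lemmas connect this notion with the logic.

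\begin{lem}\label{lem:truth}
If $Z$ respects letters and both $Z$ and $Z^-$ lift paths, then points related by $Z$ satisfy the same formulas.
\end{lem}

\begin{proof}
We use induction on formulas. Letters and Boolean connectives are immediate. For $\eta(\Phi_1,\Phi_2)$, the induction hypothesis gives $Z[\sem{\Phi_i}_{\cM}]\subseteq\sem{\Phi_i}_{\cM'}$ for $i=1,2$. Hence
\[
Z[\sem{\eta(\Phi_1,\Phi_2)}_{\cM}]\subseteq\eta(Z[\sem{\Phi_1}_{\cM}],Z[\sem{\Phi_2}_{\cM}])\subseteq\sem{\eta(\Phi_1,\Phi_2)}_{\cM'}.
\]
The same argument applies to $Z^-$.
\end{proof}

\begin{lem}\label{lem:equiv}
In a model where $\eeq$ has finitely many classes, $\eeq$ lifts paths.
\end{lem}

\begin{proof}
A class is defined by a finite conjunction of formulas, one separating it from each other class. So every union of classes is defined by a formula. Given $A$ and $B$, let $\Phi_1$ define $A'=\bigcup_{x\in A}[x]$ and let $\Phi_2$ define $B'=\bigcup_{x\in B}[x]$. The set $\eta(A',B')=\sem{\eta(\Phi_1,\Phi_2)}$ contains $\eta(A,B)$ and is closed under $\eeq$, as required.
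\end{proof}

The following criterion drives the rest of the paper. Note that the target model may be continuous.

\begin{lem}[Lifting steps]\label{lem:steps}
A relation $Z$ from a Kripke model to any model lifts paths iff, for all $w$ and $v$,
\begin{align*}
w\dn v&\quad\text{implies}\quad Z[w]\subseteq\eta(Z[w],Z[v]),\tag{D}\\
w\adj v&\quad\text{implies}\quad Z[w]\subseteq\eta(Z[w]\cup Z[v],Z[v]).\tag{S}
\end{align*}
\end{lem}

\begin{proof}
Conditions (D) and (S) say that the $\pm$-paths $(w,w,v)$ and $(w,w,v,v)$ are lifted, so they are necessary.

Conversely, assume both. Put $Y=\eta(Z[A],Z[B])$, and let $w_0\adj\cdots\adj w_n\dn v$ with all $w_i\in A$ and $v\in B$. By (D), $Z[w_n]\subseteq Y$. If $Z[w_{i+1}]\subseteq Y$, then (S) and Lemma~\ref{lem:paths}(1) give
\[
Z[w_i]\subseteq\eta(Z[A],Y)\subseteq Y.
\]
Going backwards along the walk, we obtain $Z[w_0]\subseteq Y$.
\end{proof}

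\begin{exa}
Neither condition can be dropped. In both posets below, $a$ and $a'$ are red, the other elements are blue, and $Z$ relates elements of equal colour.

In the poset on $\{a,a',b,b'\}$ whose strict order is $a\prec b$ and $b'\prec a'$, condition (S) holds, but $\eta(\mathbf{red},\mathbf{blue})$ separates $a$ from $a'$. In the poset on $\{a,a',b\}$ whose strict order is $a\prec b$, condition (D) holds, but $\eta(\mathbf{red}\vee\mathbf{blue},\mathbf{blue})$ separates $a$ from $a'$.
\end{exa}

Lemmas~\ref{lem:equiv} and~\ref{lem:steps} together yield a fact that we need in Section~\ref{sec:min}.

\begin{cor}\label{cor:classes}
In a Kripke model, $w\dn v$ implies $[w]\subseteq\eta([w],[v])$, and $w\adj v$ implies $[w]\subseteq\eta([w]\cup[v],[v])$.\qed
\end{cor}

We can now pass between the continuous and the discrete semantics.

\begin{thm}\label{thm:cells}
For every polyhedral model $\cP$, point $x$ and formula $\Phi$, we have $\cP,x\models\Phi$ iff $\map(\cP),\map(x)\models\Phi$.
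\end{thm}

\begin{proof}
The map $\map$ respects letters. By Lemma~\ref{lem:truth}, it suffices to show that $\map^-$ and $\map$ lift paths.

For $\map^-$ we check (D) and (S), noting that $\map^-[w]$ is the cell $w$ itself, as a set of points. Let $w\adj v$ and $x\in w$, and pick $y\in v$. By Lemma~\ref{lem:geo}(2), the segment from $x$ to $y$ lies in $w\cup v$. If $w\dn v$, its body lies in $w$.

For $\map$, take a topological path from $x$ to $y$ with body $T$, and let $C=\map[T]$. Let $C_0$ be the set of cells reached from $\map(x)$ by walks inside $C$. No cell of $C_0$ is comparable with a cell of $C\setminus C_0$. By Lemma~\ref{lem:geo}(1) and finiteness, neither of the sets $\bigcup C_0$ and $\bigcup(C\setminus C_0)$ meets the closure of the other. The connected set $T$ is covered by these two sets and meets the first. It therefore lies in the first, so $C_0=C$.

Moreover, $y$ is in the closure of $T$, and hence in the closure of one of the finitely many cells $w\in C$. Then $w\dn\map(y)$ by Lemma~\ref{lem:geo}(1). As $w\in C_0$, we conclude that $\map(x)\in\eta(C,\{\map(y)\})$.
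\end{proof}

\section{Weak Simplicial Bisimilarity}\label{sec:bis}

We recall the two bisimilarities of~\cite{Be+24,Be+26} and show that they are instances of the same notion.

\begin{defi}[Weak simplicial bisimilarity]\label{def:wsb}
A symmetric relation $Z$ on a polyhedral model is a \emph{weak simplicial bisimulation} if it respects letters and satisfies the following condition. Whenever $Z(x_1,x_2)$ and $\pi_1$ is a topological path from $x_1$, there is a topological path $\pi_2$ from $x_2$ such that $Z(\pi_1(1),\pi_2(1))$ and every $r_2\in[0,1)$ has some $r_1\in[0,1)$ with $Z(\pi_1(r_1),\pi_2(r_2))$. The union of all such relations is $\approx_\triangle$.
\end{defi}

\begin{defi}[Weak $\pm$-bisimilarity]\label{def:wpm}
A symmetric relation $Z$ on a Kripke model is a \emph{weak $\pm$-bisimulation} if it respects letters and satisfies the following condition. Whenever $Z(w,w')$ and $w\adj u\dn d$, there is a $\pm$-path from $w'$ that has its body in $Z[w]\cup Z[u]$ and ends in $Z[d]$. The union of all such relations is $\approx_\pm$.
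\end{defi}

\begin{lem}\label{lem:same}
In either kind of model, the weak bisimulations just defined are exactly the symmetric relations that respect letters and lift paths.
\end{lem}

\begin{proof}
The condition in Definition~\ref{def:wsb} is the second formulation in Definition~\ref{def:lift}. The condition in Definition~\ref{def:wpm} says that the $\pm$-paths $(w,w,u,d)$ are lifted, so it follows from path lifting. Conversely, taking $(u,d)=(w,v)$ in it gives (D), and taking $(u,d)=(v,v)$ gives (S). So it implies path lifting, by Lemma~\ref{lem:steps}.
\end{proof}

Both Hennessy--Milner properties now follow at once.

\begin{thm}\label{thm:hmp}
The relation $\eeq$ coincides with $\approx_\triangle$ on every polyhedral model, and with $\approx_\pm$ on every Kripke model.
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:same} and~\ref{lem:truth}, every weak bisimulation is contained in $\eeq$. Conversely, $\eeq$ is symmetric, respects letters and has finitely many classes. For a polyhedral model the last claim holds because points of the same cell are equivalent, by Theorem~\ref{thm:cells}. By Lemmas~\ref{lem:equiv} and~\ref{lem:same}, $\eeq$ is therefore a weak bisimulation.
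\end{proof}

\section{Building the Minimal Model}\label{sec:min}

The procedure of~\cite{Be+26} encodes a model as an LTS, reduces that LTS modulo branching bisimilarity, and reads off a Kripke model from the result. We show that its first and last steps are correct. We fix a Kripke model $\cF=(W,R,\cV)$ for the whole section.

\subsection{The Encoding of $\cF$ as $\enc(\cF)$}

\begin{defi}[\cite{Be+26}]
The LTS $\enc(\cF)$ has the set of states $W$ and the set of labels $\PL\cup\{\tau,\cact,\dact\}$, where $\tau,\cact,\dact\notin\PL$. Its transitions are exactly the following:
\[
\begin{array}{ll}
w\tr{p}w&\text{if $w\in\cV(p)$;}\\
w\tr{\tau}v&\text{if $w\adj v$, and $w$ and $v$ satisfy the same letters;}\\
w\tr{\cact}v&\text{if $w\adj v$, and $w$ and $v$ do not satisfy the same letters;}\\
w\tr{\dact}v&\text{if $w\dn v$.}
\end{array}
\]
\end{defi}

Thus $\tr\tau$ is symmetric and respects letters, and a sequence of $\tau$-transitions is a walk. Conversely, a walk inside one $\eeq$-class is a sequence of $\tau$-transitions. We compare $\beq$ with $\eeq$ directly, one inclusion at a time.

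\begin{lem}\label{lem:sound}
Every branching bisimulation $Q$ on $\enc(\cF)$ is contained in $\eeq$.
\end{lem}

\begin{proof}
Define $Z\supseteq Q$ by
\[
Z(w,w')\quad\text{iff}\quad Q(w,t)\text{ and }t\taus w'\text{ for some }t.
\]
By Lemmas~\ref{lem:truth} and~\ref{lem:steps}, it suffices to show that $Z$ is symmetric, respects letters, and satisfies (D) and (S). Fix $w$, $t$ and $w'$ as in the definition of $Z$. Observe that whenever $t\taus\bar t$, the sequence $w'\taus t\taus\bar t$ is a walk inside $Z[w]$.

\emph{Symmetry.} Matching the transitions of $t\taus w'$ one at a time gives $w\taus s$ with $Q(w',s)$. Since $s\taus w$, we have $Z(w',w)$.

\emph{Letters.} If $w$ satisfies $p$, then $w\tr p w$ is matched by $t\taus\bar t\tr p\bar t$. So $\bar t$ satisfies $p$, and hence so does $w'$. The converse follows from the symmetry of $Z$.

\emph{Condition} (D). If $w\dn v$, then $w\tr\dact v$ is matched by $t\taus\bar t\tr\dact s$ with $Q(v,s)$. The walk from $w'$ to $\bar t$, followed by $\bar t\dn s$, shows that $w'\in\eta(Z[w],Z[v])$.

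\emph{Condition} (S). If $w\adj v$, then $w\tr\lambda v$ for some $\lambda\in\{\tau,\cact\}$. Either clause of Definition~\ref{def:bb} gives $t\taus\bar t\adj s$ with $Q(v,s)$; for clause (i), take $\bar t=s=t$. The walk from $w'$ through $\bar t$ to $s$, followed by $s\dn s$, shows that $w'\in\eta(Z[w]\cup Z[v],Z[v])$.
\end{proof}

\begin{lem}\label{lem:complete}
The relation $\eeq$ is a branching bisimulation on $\enc(\cF)$.
\end{lem}

\begin{proof}
Let $w\eeq w'$ and $w\tr\lambda v$. If $\lambda\in\PL$, then $v=w$, and $w'\tr\lambda w'$ is a matching transition.

If $\lambda=\dact$, then $w'\in\eta([w],[v])$ by Corollary~\ref{cor:classes}. So a walk inside $[w]$ leads from $w'$ to some $u$ with $u\dn v'$ and $v'\in[v]$. This gives $w'\taus u\tr\dact v'$, as clause (ii) requires.

Finally, let $\lambda\in\{\tau,\cact\}$. If $v\eeq w$, then $\lambda=\tau$ and clause (i) holds. Otherwise, Corollary~\ref{cor:classes} provides a walk inside $[w]\cup[v]$ from $w'\notin[v]$ to an element of $[v]$. Let $v'$ be its first element in $[v]$, and let $u$ be the preceding one. Up to $u$ the walk stays in $[w]$, so $w'\taus u$. The elements $u$ and $v'$ satisfy the same letters as $w$ and $v$, respectively. Hence $u\tr\lambda v'$, and clause (ii) holds.
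\end{proof}

The two lemmas establish that the encoding is correct.

\begin{thm}\label{thm:branch}
For all $w_1,w_2\in W$, we have $w_1\eeq w_2$ in $\cF$ iff $w_1\beq w_2$ in $\enc(\cF)$.\qed
\end{thm}

\subsection{The Quotient Model}

\begin{defi}[\cite{Be+26}]
The Kripke model $\cF_{\min}$ has the $\eeq$-classes of $\cF$ as its elements. Its relation is $R_{\min}=\{([w],[v])\mid R(w,v)\}$, and $[w]$ satisfies a letter iff $w$ does.
\end{defi}

This model is finite and reflexive. On the LTS side, the quotient $\enc(\cF)/{\beq}$ has the $\beq$-classes as its states. It has a transition $\alpha\tr\dact\beta$ iff $w\tr\dact v$ for some $w\in\alpha$ and $v\in\beta$.

\begin{thm}\label{thm:min}
For every $w\in W$ and every formula $\Phi$, we have $\cF,w\models\Phi$ iff $\cF_{\min},[w]\models\Phi$. Furthermore, $R_{\min}(\beta,\alpha)$ holds iff $\alpha\tr\dact\beta$ in $\enc(\cF)/{\beq}$.
\end{thm}

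\begin{proof}
The map $q:w\mapsto[w]$ respects letters. It sends $\pm$-paths to $\pm$-paths, so it lifts paths. Every step $\alpha\dn\beta$ or $\alpha\adj\beta$ of $\cF_{\min}$ is the image of a step of the same kind in $\cF$, and $q^-[\alpha]=\alpha$. Hence conditions (D) and (S) for $q^-$ are precisely Corollary~\ref{cor:classes}. The first claim follows from Lemmas~\ref{lem:steps} and~\ref{lem:truth}.

For the second claim, the two quotients have the same classes by Theorem~\ref{thm:branch}. Both sides then say that $w\dn v$ for some $w\in\alpha$ and $v\in\beta$.
\end{proof}

No model with fewer elements can serve, because a map that preserves and reflects formulas must keep inequivalent elements apart.

Theorems~\ref{thm:cells}, \ref{thm:hmp}, \ref{thm:branch} and~\ref{thm:min} are the four parts of Theorem~\ref{thm:main}. Combining them gives the correctness of the whole procedure.

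\begin{cor}
For all points $x$ and $y$ of a polyhedral model $\cP$,
\[
x\approx_\triangle y\iff x\eeq y\iff\map(x)\eeq\map(y)\iff\map(x)\approx_\pm\map(y)\iff\map(x)\beq\map(y).
\]
For every formula $\Phi$, we have $\cP,x\models\Phi$ iff $\map(\cP)_{\min},[\map(x)]\models\Phi$.\qed
\end{cor}

\section{Conclusions}\label{sec:concl}

We have derived the Hennessy--Milner and minimisation theorems for \slcsE{} from three short lemmas on path lifting. Weak simplicial bisimulations and weak $\pm$-bisimulations turn out to be one notion, read in two kinds of model. The encoding into an LTS works because the label $\dact$ tests condition (D), while $\tau$ and $\cact$ test condition (S). Neither transitivity nor antisymmetry of the accessibility relation was used in the discrete results.

Lemma~\ref{lem:steps} relies on the starting point of a path belonging to its body, which lets us repeat that point at no cost. This is where $\eta$ differs from $\gamma$. It would be interesting to see how far the same organisation carries for \slcsG{} and for logics with distance operators.

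\appendix

\section{Detailed Proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:geo}}
Let $w=\widetilde\sigma$. The simplex $\sigma$ is closed, contains $w$, and is the union of the cells of its faces. This gives~(1). For~(2), the barycentric coordinates in $\sigma$ of the point $x$ are positive and those of $y$ are non-negative. So those of $(1-r)x+ry$ are positive for $r\in[0,1)$.\qed

\subsection{Proof of Lemma~\ref{lem:paths}}
In either kind of model, a path from $x$ to $y$ followed by a path from $y$ to $z$ is a path from $x$ to $z$. Its body is the union of the two bodies, because $y$ belongs to the second. This gives~(1). For~(2), a $\pm$-path with body in $A$ and ending point in $B$ is a sequence of the stated form. Conversely, given such a sequence, reflexivity makes $(w_0,w_0,w_1,\dots,w_n,v)$ a $\pm$-path, with body in $A$ and ending point in $B$.\qed

\end{document}
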